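\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\foc}{foc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Convexity radius and Ricci curvature]{Convexity radius under Ricci curvature bounds and a sharp cube root law.}
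\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian manifold of dimension $n\ge3$ such that
$$\Ric\ge (n-1)\kappa\quad\text{and}\quad \inj(M)\ge L,\qquad \kappa L^2<\pi^2 .$$
We prove that these conditions give no positive lower bound for the convexity radius. For $n\ge4$ there is no such bound even if the Ricci curvature is arbitrarily pinched.

Suppose also that the sectional curvature is at most $\Lambda$, or that it is at least $-\Lambda$. We show that the infimum of the convexity radii of these manifolds is asymptotic, as $\Lambda\to\infty$, to
$$\left(\frac{n-1}{6(n-2)^2\,\ct_\kappa(L/2)\,\Lambda}\right)^{1/3},$$
where $\ct_\kappa$ is the generalized cotangent. Whitehead's classical bound has order $\Lambda^{-1/2}$.

As consequences, for $n\ge4$ we find complete metrics on $\R^n$ with bounded Ricci curvature, positive injectivity radius and convexity radius zero, and almost Einstein spheres with almost maximal injectivity radius in which three very close points have more than one center of mass.
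\end{abstract}

\maketitle

\section{Introduction}

Convex balls are among the basic tools of Riemannian geometry. They are used to build good covers, to define centers of mass and to smooth maps. A subset of a complete manifold $M$ is \emph{strongly convex} if any two of its points are joined by a unique minimizing geodesic and this geodesic stays in the subset. The \emph{convexity radius}, $\conv(M)$, is the supremum of the numbers $r\ge0$ such that all the open balls of radius less than $r$ are strongly convex. If the sectional curvature satisfies $\Sec\le\Lambda$, $\Lambda>0$, the theorem of Whitehead, see \cite{Whitehead, CheegerEbin}, gives
\begin{equation}\label{whitehead}
\conv(M)\ge\frac12\min\Big\{\inj(M),\frac{\pi}{\sqrt\Lambda}\Big\}.
\end{equation}

Two lines of work lead to our problem. Berger pointed out in \cite{Berger} that no example with $\conv(M)<\frac12\inj(M)$ was known. Dibble \cite{Dibble}, using a construction of Gulliver \cite{Gulliver}, showed that $\conv(M)/\inj(M)$ can be arbitrarily small. When his examples are scaled to have injectivity radius one, the minimum of their Ricci curvature tends to $-\infty$. In a different direction, Anderson and Cheeger \cite{AndersonCheeger} proved that lower bounds for the Ricci curvature and the injectivity radius provide harmonic charts of a definite size in which the metric is controlled in $W^{1,p}$, $p<\infty$. With a two-sided Ricci bound the control is in $W^{2,p}$, by a theorem of Anderson \cite{Anderson}. So the Ricci curvature can replace the sectional curvature in a good part of the local theory, and one may ask whether it can do so in \eqref{whitehead}. We know of no earlier answer to this question.

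We have three goals.
\begin{itemize}
\item To decide, in every dimension, whether the Ricci curvature and the injectivity radius control the convexity radius.
\item To find the optimal form of \eqref{whitehead}, for large $\Lambda$, in the presence of a lower Ricci bound. We shall determine both the exponent and the constant.
\item To derive consequences for noncompact manifolds and for centers of mass.
\end{itemize}

Our first result answers the question in the negative, near any given metric. We denote by $\foc(M)$ the \emph{focal radius}. It is the infimum of the numbers $r>0$ for which some nontrivial normal Jacobi field $J$ along a unit speed geodesic satisfies $J(0)=0$ and $\langle J(r),J'(r)\rangle=0$.

\begin{theorem}\label{nobound}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$ and let $U\subset M$ be open and nonempty. Given $0<L<\inj(M,g)$, $1\le p<\infty$ and $\eta>0$, there exists a smooth metric $\tilde g$, equal to $g$ outside a compact subset of $U$, such that
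\begin{itemize}
\item[(i)] $\|\tilde g-g\|_{C^1}+\|\tilde g-g\|_{W^{2,p}}\le\eta$;
\item[(ii)] $\inj(M,\tilde g)\ge L$;
\item[(iii)] $\Ric_{\tilde g}\ge\Ric_g-\eta g$ and, if $n\ge4$, also $\Ric_{\tilde g}\le\Ric_g+\eta g$;
\item[(iv)] $\conv(M,\tilde g)\le\foc(M,\tilde g)<\eta$.
\end{itemize}
\end{theorem}

Thus the sectional curvature cannot be removed from \eqref{whitehead}. However, a lower Ricci bound changes the power with which it appears. Let $\sn_\kappa$ be the solution of $f''+\kappa f=0$ with $f(0)=0$ and $f'(0)=1$, and let $\ct_\kappa=\sn_\kappa'/\sn_\kappa$.

\begin{definition}
Let $n\ge2$, $\kappa\in\R$ and $L>0$, with $\kappa L^2<\pi^2$. We write $\MM=\MM(n,\kappa,L)$ for the class of complete $n$-dimensional Riemannian manifolds with
$$\Ric\ge(n-1)\kappa\quad\text{and}\quad\inj\ge L .$$
For $\Lambda>0$, the subclass $\MM^+_\Lambda$ is defined by the condition $\Sec\le\Lambda$, and the subclass $\MM^-_\Lambda$ by the condition $\Sec\ge-\Lambda$. We set
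$$A=A(n,\kappa,L)=\frac{6(n-2)^2}{n-1}\,\ct_\kappa(L/2).$$
\end{definition}

\begin{theorem}\label{lower}
Let $n\ge2$. There is a constant $C=C(n,\kappa,L)$ such that, for all $\Lambda>0$ and all $M\in\MM_\Lambda^+\cup\MM_\Lambda^-$,
$$\conv(M)\ge\big((A\Lambda)^{1/6}+C\big)^{-2}.$$
\end{theorem}

Neither the exponent nor the constant $A$ can be improved.

\begin{theorem}\label{sharp}
Let $n\ge3$. For each choice of the sign,
$$\lim_{\Lambda\to\infty}\ \Lambda^{1/3}\inf_{M\in\MM^\pm_\Lambda}\conv(M)=A^{-1/3}.$$
The limit is the same if only closed manifolds are allowed. For $n\ge4$ it is still the same if we also require $\Ric\le(n-1)\kappa+\eta$, with any fixed $\eta>0$.
\end{theorem}

For example, the infimum of the convexity radii of the three-manifolds with $\Ric\ge0$, $\inj\ge1$ and $\Sec\le\Lambda$ is $(1+o(1))(6\Lambda)^{-1/3}$.

Both restrictions on the dimension in Theorem \ref{nobound} are necessary. If $n=2$ then $A=0$, and Theorem \ref{lower} gives a uniform bound in the whole class $\MM$. If $n=3$, a two-sided Ricci bound controls the sectional curvature and \eqref{whitehead} applies. The Ricci hypothesis in Theorem \ref{lower} is also necessary, since the rescaled examples of \cite{Dibble} satisfy $\inj\ge1$, $|\Sec|\le\Lambda$ and $\conv\le C\Lambda^{-1/2}$ with arbitrarily large $\Lambda$.

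The exponent $1/3$ has a simple explanation. Along a geodesic, the Hessian of a distance function is bounded in $L^2$, and its derivative is essentially the curvature. A peak of height $m$ with slopes of order $\Lambda$ contributes about $m^3/\Lambda$ to the square of the norm. To show that such a peak really occurs, we have to produce it along one geodesic without creating conjugate points along any other. We do this in Theorem \ref{injthm}. The curvature is changed in a thin tube in such a way that, in the limit, the Jacobi equation of each nearby geodesic is a convex combination of the old equation and the new one. Positivity of the index form passes to convex combinations.

The work closest to ours is that of Brocks \cite{Brocks94, Brocks20}. He estimated distance spheres along a geodesic under lower bounds for the sectional or the Ricci curvature, combined with lower bounds for the conjugate or the focal radius. The $L^2$ bound mentioned above comes from his work and from that of Dai and Wei \cite{DaiWei}. We prove it again in Lemma \ref{L2} because we need its best constant. Perturbations of the Jacobi equation of one geodesic, written in Fermi coordinates, are a standard tool in dynamics, see \cite{KlingenbergTakens, Contreras}. Those perturbations are small in $C^2$, while ours are large. Logarithmic cut-off functions were used by B\"ar and Hanke \cite{BarHanke} to extend local deformations while keeping open conditions on the jets of a metric. A lower bound for the injectivity radius is not a condition of that kind, and it needs a separate argument. Local and curvature-free versions of \eqref{whitehead} can be found in \cite{Xu}.

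We turn to the applications. Bounded sectional curvature and positive injectivity radius imply positive convexity radius. This fails for the Ricci curvature.

\begin{theorem}\label{noncompact}
Let $n\ge3$ and $\eta>0$. There is a complete smooth metric on $\R^n$, bi-Lipschitz to the Euclidean one, with $\inj\ge1$, $\Ric\ge-\eta$ and convexity radius zero. If $n\ge4$, it can be chosen so that also $\Ric\le\eta$.
\end{theorem}

A \emph{center of mass} of a finite set $\{x_i\}$ is a global minimizer of $\sum_i d(\cdot,x_i)^2$. It is unique if the set lies in a ball whose radius is less than the right hand side of \eqref{whitehead}, see \cite{Karcher, Afsari}. No radius depending only on Ricci and injectivity radius bounds has this property when $n\ge4$.

\begin{theorem}\label{mass}
Let $n\ge3$, $0<\eta<1$, $1\le p<\infty$, and let $g$ be the round metric of the unit sphere $S^n$. There are a metric $\tilde g$, satisfying (i)--(iii) of Theorem \ref{nobound} with $L=\pi-\eta$, and three points at mutual distances less than $\eta$ which have at least two centers of mass in $(S^n,\tilde g)$.
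\end{theorem}

Section \ref{secjacobi} contains the facts about the Jacobi equation that we need, and ends with the proof of Theorem \ref{lower}. In Section \ref{sectube} we construct the perturbed metrics and estimate their injectivity radius. Theorems \ref{nobound} and \ref{sharp} are proved in Section \ref{secexamples}, and the applications in Section \ref{secappl}.

We always write $N=n-1$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ is the operator norm. The letters $C$ and $c$ stand for positive constants whose value can change from line to line. In Section \ref{secjacobi}, $C$ depends only on $n$, $\kappa$ and $L$.

\section{Properties of the Jacobi equation under a lower Ricci bound.}\label{secjacobi}

\subsection{Technical results}

Part (a) of the next statement is Klingenberg's lemma, see \cite{Klingenberg, CheegerEbin}. Part (b) is due to Dibble \cite{Dibble}, see also \cite{Xu}.

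\begin{lemma}\label{radii}
Let $M$ be a complete Riemannian manifold.
\begin{itemize}
\item[(a)] $\inj(M)\ge L$ if and only if no geodesic of length less than $L$ has conjugate points and there is no nontrivial geodesic loop of length less than $2L$.
\item[(b)] $\conv(M)=\min\{\foc(M),\frac12\inj(M)\}$.
\end{itemize}
\end{lemma}

Our sign convention is that $\Rm(X,Y,X,Y)$ is the sectional curvature when $X,Y$ are orthonormal. Let $\gamma$ be a unit speed geodesic with a parallel orthonormal frame $e_0=\gamma',e_1,\dots,e_N$. Its \emph{Jacobi operator} is the symmetric matrix $R_{ij}(t)=\Rm(e_i,e_0,e_j,e_0)$, $1\le i,j\le N$. We identify normal vector fields with $\R^N$-valued functions. The Jacobi equation is then $J''+RJ=0$, and the index form on a compact interval $I$ is
$$Q_R^I(X)=\int_I\big(|X'|^2-\langle RX,X\rangle\big)\,dt .$$

We say that a bounded symmetric matrix function $R$ is \textbf{disconjugate on $I$} if $Q^I_R(X)>0$ for all nonzero $X\in H_0^1(I;\R^N)$. For a Jacobi operator, this means that $\gamma|_I$ has no conjugate points. Since $H^1_0$ is compactly embedded in $L^2$, disconjugacy implies $Q_R^I(X)\ge c\|X'\|_2^2$. Moreover, $\|X\|_\infty^2\le|I|\,\|X'\|_2^2$ in $H^1_0$, and therefore
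\begin{equation}\label{open}
|Q^I_R(X)-Q^I_{\tilde R}(X)|\le|I|\,\|X'\|_2^2\int_I\|R-\tilde R\|\,dt .
\end{equation}
In particular, disconjugacy is stable under small perturbations in $L^1(I)$.

\begin{lemma}\label{focaltest}
Let $R$ be the Jacobi operator of a unit speed geodesic of $M$. If $Q_R^{[-r,0]}(X)<0$ for some smooth $X$ with $X(-r)=0$, then $\foc(M)\le r$.
\end{lemma}

\begin{proof}
Suppose that $\foc(M)>r$. Then every nontrivial Jacobi field vanishing at $-r$ satisfies $\langle J,J'\rangle>0$ on $(-r,0]$. So there are no points conjugate to $\gamma(-r)$ in this interval, and there is a Jacobi field $J$ with the same boundary values as $X$. The index lemma gives $Q_R^{[-r,0]}(X)\ge Q_R^{[-r,0]}(J)=\langle J(0),J'(0)\rangle\ge0$, a contradiction.
\end{proof}

\begin{lemma}\label{supnorm}
Let $\kappa L^2<\pi^2$. For every $z\in H^1_0([0,L])$,
$$\int_0^L(z'^2-\kappa z^2)\,dt\ge2\ct_\kappa(L/2)\,\|z\|_\infty^2 .$$
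\end{lemma}

\begin{proof}
Fix $0<s<L$. On $[0,s]$ and on $[s,L]$, the solution of $f''+\kappa f=0$ with the boundary values of $z$ minimizes the integral. Hence the left hand side is at least
$$\big(\ct_\kappa(s)+\ct_\kappa(L-s)\big)z(s)^2=\frac{\sn_\kappa(L)}{\sn_\kappa(s)\sn_\kappa(L-s)}\,z(s)^2 .$$
The denominator equals $\sn_\kappa^2(L/2)-\sn_\kappa^2(L/2-s)$, and the numerator equals $2\sn_\kappa(L/2)\sn_\kappa'(L/2)$.
\end{proof}

\subsection{Bounds for the Riccati equation. Proof of Theorem \ref{lower}}

In this subsection $R$ and $V$ are smooth symmetric $N\times N$ matrix functions on $(-L/2,L/2)$ such that
\begin{equation}\label{riccati}
V'+V^2+R=0,\qquad\tr R\ge N\kappa .
\end{equation}
We write $V=v\,\Id+W$, with $\tr W=0$.

\begin{lemma}\label{L2}
For $0<\tau\le L/4$ we have
\begin{equation}\label{L2sharp}
\int_{-\tau}^{\tau}|W|^2\,dt\le2N\ct_\kappa(L/2)\,(1+C\tau).
\end{equation}
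In addition,
\begin{equation}\label{L2rough}
|v(t)|+\int_{-L/4}^{L/4}|V|^2\,ds+\Big|\int_0^t\tr R\,ds\Big|\le C,\qquad|t|\le L/4 .
\end{equation}
\end{lemma}

\begin{proof}
The trace of \eqref{riccati} gives
\begin{equation}\label{trace}
v'+v^2+\kappa+\frac1N|W|^2\le0 .
\end{equation}
For $L/4<a<L/2$ let $\varphi_a(t)=\sn_\kappa(a-|t|)/\sn_\kappa(a)$. We multiply \eqref{trace} by $\varphi_a^2$ and integrate by parts. This yields
\begin{align*}
\frac1N\int_{-a}^a|W|^2\varphi_a^2\,dt&\le\int_{-a}^a\big(2v\varphi_a\varphi_a'-v^2\varphi_a^2-\kappa\varphi_a^2\big)\,dt\\
&\le\int_{-a}^a\big(\varphi_a'^2-\kappa\varphi_a^2\big)\,dt=2\ct_\kappa(a).
\end{align*}
Restrict the first integral to $[-\tau,\tau]$ and let $a\to L/2$. As $\varphi_{L/2}(t)^{-2}\le1+C|t|$ for $|t|\le L/4$, we obtain \eqref{L2sharp}.

The positive function $u(t)=\exp\int_0^tv$ satisfies $u''+\kappa u\le0$. Fix $|t|\le L/4$ and put $s=t-L/8$. The Wronskian $u'\sn_\kappa(\cdot-s)-u\sn_\kappa'(\cdot-s)$ is negative at $s$ and nonincreasing on $[s,t]$. Hence $v(t)\le\ct_\kappa(L/8)$. The same argument applies to $-v(-t)$, so $|v(t)|\le C$. The rest of \eqref{L2rough} follows from $|V|^2=Nv^2+|W|^2$ and $\tr R=-Nv'-|V|^2$.
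\end{proof}

\begin{proposition}\label{pointwise}
Assume, besides \eqref{riccati}, that $R\le\Lambda\,\Id$ on the whole interval or that $R\ge-\Lambda\,\Id$ on the whole interval. Then
$$\|V(0)\|\le(A\Lambda)^{1/3}+C .$$
\end{proposition}

\begin{proof}
If $N=1$ then $V=v$, and \eqref{L2rough} is enough. Let $N\ge2$. The pair $-V(-t)$, $R(-t)$ satisfies the same hypotheses, so it suffices to bound $W(0)$ from below. Fix a unit vector $\xi$ and set $w(t)=\langle W(t)\xi,\xi\rangle$. Integrating \eqref{riccati} and using \eqref{L2rough}, we get
$$\Big|w(t)-w(0)+\int_0^t\langle R\xi,\xi\rangle\,ds\Big|\le C,\qquad|t|\le L/4 .$$
Define
\begin{equation}\label{psi}
\psi(t)=\max\{-t,(N-1)t\}.
\end{equation}
If $R\le\Lambda\,\Id$, then $\tr R-(N-1)\Lambda\le\langle R\xi,\xi\rangle\le\Lambda$. Using \eqref{L2rough} again, we find $C_0=C_0(n,\kappa,L)$ such that
\begin{equation}\label{peak}
w(t)\le-m+\Lambda\psi(t)\quad\text{for }|t|\le L/4,\qquad\text{where } m=-w(0)-C_0 .
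\end{equation}
If $R\ge-\Lambda\,\Id$, then $-\Lambda\le\langle R\xi,\xi\rangle\le\tr R+(N-1)\Lambda$, and \eqref{peak} holds with $w(-t)$ on the left. Since the intervals in \eqref{L2sharp} are symmetric, the rest of the argument is the same in both cases.

We have to prove that $m\le(A\Lambda)^{1/3}+C$, and we may suppose that $m>0$. The number $w$ is the Hilbert--Schmidt product of $W$ and $\xi\otimes\xi-\Id/N$, so
$$w^2\le\frac{N-1}{N}\,|W|^2 .$$
If $m\ge\Lambda L/4$, then $w\le-m/2$ on $[-L/8,0]$, and \eqref{L2sharp} gives $m\le C$. Otherwise we apply \eqref{L2sharp} with $\tau=m/\Lambda$ and obtain
$$\frac{N}{N-1}\,\frac{m^3}{3\Lambda}=\int_\R(m-\Lambda\psi)_+^2\,dt\le\int_{-\tau}^\tau w^2\,dt\le2(N-1)\ct_\kappa(L/2)\Big(1+\frac{Cm}\Lambda\Big).$$
That is, $m^3\le A\Lambda+Cm$. If $d=m-(A\Lambda)^{1/3}$ is positive, then $d^2m\le m^3-A\Lambda\le Cm$, and so $d\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
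Let $J$ be a nontrivial normal Jacobi field along a unit speed geodesic, with $J(-r)=0$ and $\langle J(0),J'(0)\rangle=0$. By Lemma \ref{radii}(b), it is enough to show that $r^{-1/2}\le(A\Lambda)^{1/6}+C$ whenever $0<r\le L/4$.

Let $Y$ be the matrix solution of $Y''+RY=0$ with $Y(-L/2)=0$ and $Y'(-L/2)=\Id$. It is invertible on $(-L/2,L/2)$, because $\inj(M)\ge L$. The matrix $V=Y'Y^{-1}$ is symmetric and satisfies \eqref{riccati}. Put $Z=J'-VJ$. Then $Z'=-VZ$ and $\langle Z,J\rangle'=|Z|^2$. Therefore
$$\int_{-r}^0|Z|^2\,dt=-\langle V(0)J(0),J(0)\rangle\le\|V(0)\|\,|J(0)|^2 .$$
This integral is positive, since $Z(-r)=J'(-r)\ne0$. By \eqref{L2rough} we have $\int_{-r}^0\|V\|\,dt\le C\sqrt r$. Gronwall's inequality for $J'=VJ+Z$ then gives
$$|J(0)|^2\le e^{C\sqrt r}\Big(\int_{-r}^0|Z|\,dt\Big)^2\le re^{C\sqrt r}\int_{-r}^0|Z|^2\,dt .$$
These two inequalities and Proposition \ref{pointwise} imply
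$$\frac1r-\frac{C}{\sqrt r}\le\frac{e^{-C\sqrt r}}{r}\le\|V(0)\|\le(A\Lambda)^{1/3}+C .$$
Solving this quadratic inequality for $r^{-1/2}$ finishes the proof.
\end{proof}

\begin{remark}
The bound for the focal radius only used the absence of conjugate points on geodesics of length less than $L$. Hence it remains true for collapsed manifolds with conjugate radius at least $L$.
\end{remark}

\section{Changing the curvature along one geodesic.}\label{sectube}

\subsection{The perturbed metrics}\label{subsecmetrics}

Throughout this section $(M,g)$ is closed and $0<L<\inj(M,g)$. We fix a unit speed geodesic $\gamma:\R\to M$, with a parallel orthonormal frame $e_0=\gamma',e_1,\dots,e_N$ and Jacobi operator $R$. We also fix $0<\ell\le L/2$ and set $\Sigma=\gamma([-\ell,\ell])$. For small $\delta>0$, the Fermi coordinates
$$(t,y)\longmapsto\exp_{\gamma(t)}\Big(\sum_{i=1}^Ny_ie_i(t)\Big),\qquad y=(y_1,\dots,y_N),$$
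form a chart on a neighborhood of $\{|t|\le\ell+\delta,\ |y|\le\delta\}$, and we work in this compact set. We write $y_0=t$. On the axis $y=0$, the matrix of $g$ is the identity and its Christoffel symbols vanish.

Suppose that functions $K_{ab}=K_{ba}\in C_c^\infty((-\ell,\ell))$ are given for $0\le a<b\le N$. Let $S(t)$ be the tensor with components $S_{abab}=-S_{abba}=K_{ab}(t)$ for $a\ne b$, all the others being zero. Set
$$E=\diag(K_{01},\dots,K_{0N}),\qquad P=-\sum_{0\le a<b\le N}K_{ab}(t)\,y_b^2\,dy_a^2 .$$
We extend $E$ by zero to $\R$. Choose a smooth function $\chi:\R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Define $\chi_k(s)=\chi(k^{-1}\log(1/s))$ for $s>0$, and $\chi_k(0)=1$. Then $\chi_k=1$ on $[0,e^{-2k}]$, $\chi_k=0$ on $[e^{-k},\infty)$, and
\begin{equation}\label{cutoff}
|s\chi_k'(s)|+|s^2\chi_k''(s)|\le\frac Ck,\qquad|\chi_k(s)-\chi_k(s')|\le\frac Ck\Big|\log\frac s{s'}\Big| .
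\end{equation}
For large $k$,
$$g_k=g+\chi_k(|y|)\,P$$
is a smooth metric on $M$. In this section the constants may depend on all the data above, but not on $k$.

\begin{lemma}\label{metrics}
The metrics $g_k$ have the following properties.
\begin{itemize}
\item[(a)] $g_k\to g$ in $C^1$ and in $W^{2,p}$ for all $p<\infty$. The Christoffel symbols of $g_k$ in the Fermi chart are bounded by $C|y|$.
\item[(b)] $\Rm_{g_k}=\Rm_g+\chi_k(|y|)\,S(t)+O(1/k)$, uniformly.
\item[(c)] The curve $\gamma|_{[-\ell,\ell]}$ is a unit speed geodesic of $g_k$, the frame $(e_a)$ is parallel and orthonormal for $g_k$, and the Jacobi operator is $R+E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h_k=\chi_k(|y|)P$. It is supported in $|y|\le e^{-k}$. Since $|P|\le C|y|^2$ and $|\partial P|\le C|y|$, \eqref{cutoff} gives
$$|h_k|\le C|y|^2,\qquad|\partial h_k|\le C|y|,\qquad|\partial^2h_k-\chi_k(|y|)\,\partial^2P(t,0)|\le C/k .$$
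This proves (a). The curvature of any metric $\mathrm g$ is
$$\Rm_{abcd}=\tfrac12\big(\partial_b\partial_c\mathrm g_{ad}+\partial_a\partial_d\mathrm g_{bc}-\partial_a\partial_c\mathrm g_{bd}-\partial_b\partial_d\mathrm g_{ac}\big)+\mathcal Q_{abcd}(\mathrm g,\partial\mathrm g),$$
with $\mathcal Q$ smooth. On the axis, the only second derivatives of $P$ that can be nonzero are $\partial_b^2P_{aa}=-2K_{ab}$, $a<b$. Their contribution to the formula is $S(t)$, and (b) follows. Near the axis we have $h_k=P$, which vanishes there together with its first derivatives. This gives (c).
\end{proof}

The matrices of $g$ and $g_k$ are $\Id+O(e^{-2k})$ on the support of $h_k$. Hence (b) implies
\begin{align}
\Ric_{g_k}&=\Ric_g+\chi_k(|y|)\sum_a\Big(\sum_{b\ne a}K_{ab}(t)\Big)dy_a^2+O(1/k),\label{ricci}\\
\Sec_{g_k}(\Pi)&=\Sec_g(\Pi)+\chi_k(|y|)\sum_{a<b}K_{ab}(t)\,\omega_{ab}^2+O(1/k).\label{sectional}
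\end{align}
Here $\omega_{ab}$ are the Pl\"ucker coordinates of the plane $\Pi$, normalized by $\sum_{a<b}\omega_{ab}^2=1$.

\subsection{Comparison of Jacobi operators. $g$ versus $g_k$.}

The Christoffel symbols of $g_k$ converge uniformly to those of $g$. So every sequence of unit speed $g_k$-geodesics $\sigma_k$, defined on a compact interval $I$, has a subsequence that converges in $C^1$ to a unit speed $g$-geodesic $\sigma$. For the same reason, a parallel orthonormal normal frame along $\sigma$ is a uniform limit of frames of the same kind for $g_k$ along $\sigma_k$. We denote by $R_k$ and $R_\sigma$ the Jacobi operators of $\sigma_k$ and $\sigma$ in such frames.

\begin{proposition}\label{limit}
Suppose that $|I|\le L$ and that $\sigma_k\to\sigma$ in $C^1(I)$.
\begin{itemize}
\item[(a)] If $\sigma^{-1}(\Sigma)$ is finite, then $R_k\to R_\sigma$ in $L^1(I)$.
\item[(b)] Otherwise, after a change of parameter $s\mapsto\pm s+s_*$, we have $\sigma=\gamma|_I$. If the frames converge to $(e_i)$, there is a constant $\theta\in[0,1]$ such that a subsequence of $R_k$ converges to $R+\theta E$ in $L^1(I)$.
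\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{metrics}(b), the functions $R_k$ are uniformly bounded. So it is enough to prove convergence almost everywhere. If $\sigma(s)\notin\Sigma$, then $g_k=g$ near $\sigma_k(s)$ for large $k$, and $R_k(s)\to R_\sigma(s)$. This proves (a).

Suppose that $\sigma^{-1}(\Sigma)$ is infinite. At an accumulation point of this set, the $y$-component of $\sigma$ vanishes together with its derivative. Thus $\sigma$ is tangent to $\gamma$ there. After a change of parameter, $\sigma=\gamma|_I$ and $I_0=I\cap[-\ell,\ell]$ is nonempty. If $s\in I\setminus I_0$, then $\gamma(s)\notin\Sigma$. Indeed, otherwise $\gamma$ would contain a loop of length at most $L+2\ell<2\inj(M,g)$. Hence $R_k\to R$ on $I\setminus I_0$, where $E=0$.

On $I_0$ the curve $\sigma_k$ lies in the Fermi chart for large $k$. Let $\zeta_k(s)\in\R^N$ be its $y$-component. By Lemma \ref{metrics}(b),
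\begin{equation}\label{Rk}
R_k(s)=R(s)+\chi_k(|\zeta_k(s)|)\,E(s)+o(1),\qquad s\in I_0 .
\end{equation}
The geodesic equation and Lemma \ref{metrics}(a) give $|\zeta_k''|\le C|\zeta_k|$. Fix $s_0\in I_0$ and let $\nu_k=|\zeta_k(s_0)|+|\zeta_k'(s_0)|$. By Gronwall's inequality,
$$c\,\nu_k\le|\zeta_k|+|\zeta_k'|\le C\nu_k\qquad\text{on }I_0 .$$
If $\nu_k=0$ for infinitely many $k$, then $\zeta_k\equiv0$ for these $k$, and (b) holds with $\theta=1$.

In the other case, the functions $\zeta_k/\nu_k$ are bounded in $C^2(I_0)$. Passing to a subsequence, we may assume that they converge in $C^1$ to a function $\zeta$ and that $\chi_k(\nu_k)\to\theta\in[0,1]$. Since $|\zeta|+|\zeta'|\ge c$, the function $\zeta$ has finitely many zeros. At any other point, \eqref{cutoff} gives
$$\big|\chi_k(|\zeta_k(s)|)-\chi_k(\nu_k)\big|\le\frac Ck\,\Big|\log\frac{|\zeta_k(s)|}{\nu_k}\Big|\longrightarrow0 .$$
Together with \eqref{Rk}, this proves (b).
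\end{proof}

\subsection{The injectivity radius of $g_k$}

We can now control all the geodesics of $g_k$ by a condition on a single ordinary differential equation.

\begin{theorem}\label{injthm}
If $R+E$ is disconjugate on every interval of length $L$, then $\inj(M,g_k)\ge L$ for all large $k$.
\end{theorem}

\begin{proof}
We check the two conditions of Lemma \ref{radii}(a). Suppose that, for infinitely many $k$, there is a $g_k$-geodesic $\sigma_k$ of length $L$ with conjugate points. By Proposition \ref{limit}, a subsequence of their Jacobi operators converges in $L^1(I)$, either to $R_\sigma$ for a $g$-geodesic $\sigma$ or to $R+\theta E$. The first limit is disconjugate on $I$ because $L<\inj(M,g)$. So is the second one, since
$$Q^I_{R+\theta E}=(1-\theta)\,Q^I_R+\theta\,Q^I_{R+E}.$$
By \eqref{open}, $R_k$ is disconjugate on $I$ for large $k$ in the subsequence. This is a contradiction.

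Suppose now that, for infinitely many $k$, there is a $g_k$-geodesic loop of length $0<l_k<2L$. In a fixed finite atlas, the unit speed geodesics of $g_k$ satisfy $|x'(0)|\ge c$ and $|x(s)-x(0)-sx'(0)|\le Cs^2$ for small $s$, uniformly in $k$. Hence the numbers $l_k$ stay away from zero. A subsequence of the loops then converges to a nontrivial $g$-geodesic loop of length at most $2L$. This is impossible, because $L<\inj(M,g)$.
\end{proof}

\section{Proofs of Theorems \ref{nobound} and \ref{sharp}.}\label{secexamples}

\subsection{The choice of the curvature}\label{subsecchoice}

Let $n\ge3$ and $q\in C_c^\infty((-\ell,\ell))$. We take
$$K_{01}=q,\qquad K_{0j}=-\frac q{n-2}\quad(2\le j\le N).$$
Thus $E=qD$, where $D=\diag\big(1,-\frac1{N-1},\dots,-\frac1{N-1}\big)$ and $\|D\|=1$. If $n\ge4$, the remaining functions are
$$K_{1j}=-\frac q{n-2}\quad(2\le j\le N),\qquad K_{ij}=\frac{2q}{(n-2)(n-3)}\quad(2\le i<j\le N).$$
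Then $\sum_{b\ne a}K_{ab}=0$ for every $a$. If $n=3$, we choose $K_{12}\in C_c^\infty((-\ell,\ell))$ with $|q|\le K_{12}\le\max|q|$. In this case the three sums are $0$, $K_{12}+q$ and $K_{12}-q$, and all of them are nonnegative.

We call the resulting $g_k$ the \textbf{metrics associated to $q$}. By \eqref{ricci},
\begin{equation}\label{ricq}
\Ric_{g_k}\ge\Ric_g-\frac Ck\,g\qquad\text{and, if }n\ge4,\qquad\Ric_{g_k}\le\Ric_g+\frac Ck\,g .
\end{equation}
For $\lambda>0$, the first condition below implies that $K_{ab}\le\lambda$ for all $a,b$, and the second one that $K_{ab}\ge-\lambda$. So \eqref{sectional} gives
\begin{equation}\label{secq}
\begin{aligned}
-(N-1)\lambda\le q\le\lambda\quad&\Longrightarrow\quad\Sec_{g_k}\le\Sec_g+\lambda+C/k,\\
-\lambda\le q\le(N-1)\lambda\quad&\Longrightarrow\quad\Sec_{g_k}\ge\Sec_g-\lambda-C/k .
\end{aligned}
\end{equation}
The constants in \eqref{ricq} and \eqref{secq} depend on $q$. We shall always fix $q$ first and then take $k$ large.

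The function $q$ will be built from a profile $w\in C_c^\infty(\R)$ through the scaling
$$w_\eps(t)=\frac1\eps\,w\Big(\frac t{\eps^2}\Big),\qquad\text{for which}\quad\|w_\eps\|_2=\|w\|_2,\quad\|w_\eps\|_1=\eps\|w\|_1 .$$
We only consider $\eps$ so small that $w_\eps$ is supported in $(-\ell,\ell)$.

\subsection{Proof of Theorem \ref{nobound}}\label{subsecnobound}

Choose $\gamma$ and $\ell$ so that $\Sigma\subset U$, and fix $0<r<\min\{\ell,\eta\}$. The operator $R$ is disconjugate on all the intervals $I$ of length $L$. Those which meet $[-\ell,\ell]$ form a compact family. By \eqref{open}, there is $c_0>0$ such that $Q^I_R(X)\ge c_0\|X'\|_2^2$ for all of these and all $X\in H^1_0(I;\R^N)$.

Fix a profile $w$ with $w(0)<0$ and $2\sqrt L\,\|w\|_2<c_0$, and let $q=-w_\eps'$. For $I$ and $X$ as above, an integration by parts gives
$$Q^I_{R+E}(X)=Q^I_R(X)-2\int_Iw_\eps\langle DX,X'\rangle\,dt\ge\big(c_0-2\sqrt L\,\|w\|_2\big)\|X'\|_2^2 .$$
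On the other intervals $E$ vanishes. Hence $R+E$ is disconjugate on every interval of length $L$.

Now consider the field $X_r(t)=(1+t/r)\,e_1$ on $[-r,0]$. This time the integration by parts leaves a boundary term, and
\begin{equation}\label{negative}
Q^{[-r,0]}_{R+E}(X_r)\le Q_R^{[-r,0]}(X_r)+\frac{w(0)}\eps+\frac{2\eps}r\,\|w\|_1\longrightarrow-\infty,\qquad\eps\to0 .
\end{equation}
Fix $\eps$ so that the left hand side is negative. Let $\tilde g=g_k$ be the metric associated to $q$, with $k$ large. Property (i) follows from Lemma \ref{metrics}(a), property (ii) from Theorem \ref{injthm}, and property (iii) from \eqref{ricq}. Finally, Lemmas \ref{metrics}(c), \ref{focaltest} and \ref{radii}(b) give $\conv(M,\tilde g)\le\foc(M,\tilde g)\le r$. \qed

\subsection{Proof of Theorem \ref{sharp}}

By Theorem \ref{lower}, the lower limit is at least $A^{-1/3}$. Fix $0<m_1<m<A^{1/3}$ and $\eta>0$. For every large $\Lambda$ we shall construct a closed manifold in $\MM_\Lambda^+$ whose convexity radius is at most $\Lambda^{-1/3}/m_1$, and which satisfies $\Ric\le N\kappa+\eta$ if $n\ge4$. The class $\MM^-_\Lambda$ is treated at the end.

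Choose $\kappa'>\kappa$, $\kappa'\ne0$, so close to $\kappa$ that
$$\kappa'L^2<\pi^2,\qquad N(\kappa'-\kappa)<\eta,\qquad m^3<A(n,\kappa',L).$$
Let $(M,g)$ be a closed manifold of constant curvature $\kappa'$ with $\inj(M,g)>L$. If $\kappa'>0$ we take the sphere. If $\kappa'<0$, we use that in every dimension there are closed hyperbolic manifolds with arbitrarily large injectivity radius, see \cite[Section 3]{Dibble}. We take any geodesic $\gamma$ and $\ell=L/2$. Then $R=\kappa'\,\Id$.

Let $\psi$ be as in \eqref{psi}. The function $-(m-\psi)_+$ equals $-m$ at the origin, its derivative lies in $[-1,N-1]$, and the integral of its square is
$$\frac N{N-1}\,\frac{m^3}3<2(N-1)\ct_{\kappa'}(L/2).$$
We mollify it and multiply it by a number $\vartheta<1$ close to $1$. In this way we obtain a profile $w\in C_c^\infty(\R)$ with
\begin{equation}\label{profile}
w(0)<-m_1,\qquad-\vartheta\le w'\le(N-1)\vartheta,\qquad\beta:=\frac{\|w\|_2^2}{2(N-1)\ct_{\kappa'}(L/2)}<1 .
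\end{equation}
Set
$$\eps=\Lambda^{-1/3},\qquad q=-w_\eps'-\frac{N-2}{N-1}\,w_\eps^2 .$$
Fix $\vartheta<\vartheta_1<1$. Since $w_\eps'(t)=\Lambda w'(t/\eps^2)$ and $w_\eps^2=O(\Lambda^{2/3})$, for large $\Lambda$ we have
\begin{equation}\label{qbounds}
-(N-1)\vartheta_1\Lambda\le q\le\vartheta_1\Lambda .
\end{equation}

The matrix $R+E$ is diagonal, with entries $\kappa'+\mu q$, where $\mu=1$ or $\mu=-\frac1{N-1}$. The coefficient of $w_\eps^2$ in $q$ has been chosen so that, for both values of $\mu$,
$$-\mu q=\mu w_\eps'+\mu^2w_\eps^2-\frac{w_\eps^2}{N-1}.$$
Let $u(t)=\exp\big(\mu\int_0^tw_\eps\big)$. Observe that $u=1+O(\eps)$ uniformly on $\R$. If $f=uz$, then $f'=uz'+\mu w_\eps f$, and a direct computation gives
\begin{equation}\label{identity}
f'^2-(\kappa'+\mu q)f^2=u^2\Big(z'^2-\kappa'z^2-\frac{w_\eps^2}{N-1}\,z^2\Big)+\big(\mu w_\eps f^2\big)' .
\end{equation}

Let $I$ be an interval of length $L$ and let $f\in H^1_0(I)$. Write $B(z)=\int_I(z'^2-\kappa'z^2)\,dt$. As $\kappa'L^2<\pi^2$, we have $B(z)\ge c\|z'\|_2^2$. By Lemma \ref{supnorm} and \eqref{profile},
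$$\frac1{N-1}\int_Iw_\eps^2z^2\,dt\le\frac{\|w\|_2^2}{N-1}\,\|z\|_\infty^2\le\beta B(z).$$
Integrating \eqref{identity}, we conclude that
$$\int_I\big(f'^2-(\kappa'+\mu q)f^2\big)\,dt\ge(1-\beta-C\eps)\,B(z),$$
with $C$ independent of $\eps$ and $I$. So, for large $\Lambda$, the matrix $R+E$ is disconjugate on every interval of length $L$.

Next let $r=\eps/m_1$, which is less than $\ell$ for large $\Lambda$. We integrate \eqref{identity} over $[-r,0]$, with $\mu=1$ and $z=1+t/r$. Since $f(-r)=0$ and $f(0)=1$, we get
$$Q_{R+E}^{[-r,0]}(fe_1)\le(1+C\eps)\Big(\frac1r+|\kappa'|r\Big)+\frac{w(0)}\eps\le\frac{m_1+w(0)}\eps+C .$$
By \eqref{profile}, this is negative for large $\Lambda$.

Fix such a $\Lambda$, and let $g_k$ be the metric associated to $q$, with $k$ large. Theorem \ref{injthm} gives $\inj(M,g_k)\ge L$. By \eqref{ricq} and the choice of $\kappa'$, we have $\Ric_{g_k}\ge N\kappa\,g_k$, and also $\Ric_{g_k}\le(N\kappa+\eta)g_k$ if $n\ge4$. By \eqref{secq} and \eqref{qbounds},
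$$\Sec_{g_k}\le\kappa'+\vartheta_1\Lambda+1\le\Lambda,$$
provided that $\Lambda$ was chosen large enough. Thus $(M,g_k)\in\MM^+_\Lambda$. Lemmas \ref{metrics}(c), \ref{focaltest} and \ref{radii}(b) show that $\conv(M,g_k)\le r=\Lambda^{-1/3}/m_1$.

For $\MM_\Lambda^-$ we replace $w(t)$ by $w(-t)$. This does not change $w(0)$ or $\beta$, and it turns \eqref{qbounds} into $-\vartheta_1\Lambda\le q\le(N-1)\vartheta_1\Lambda$. The second line of \eqref{secq} then gives $\Sec_{g_k}\ge-\Lambda$, and the other steps are unchanged. Letting $m_1\to A^{1/3}$ completes the proof. \qed

\section{Applications. Proofs of Theorems \ref{noncompact} and \ref{mass}.}\label{secappl}

\begin{proof}[Proof of Theorem \ref{noncompact}]
Let $g_0$ be the flat metric of the torus $T=\R^n/(100\mathbb Z)^n$, and let $U$ be the unit ball centered at the origin. For $j\ge1$ we apply Theorem \ref{nobound} with $L=1$ and with $\eta_0/j$ in place of $\eta$, where $\eta_0>0$ is small. We obtain metrics $g_0+h_j$, with $h_j$ supported in $U$. On $\R^n$, let $g$ be the sum of the Euclidean metric and the translates of the tensors $h_j$ to the points $(100j,0,\dots,0)$.

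If $\eta_0$ is small enough, $g$ lies between one half and twice the Euclidean metric, and it satisfies the stated Ricci bounds. In particular it is complete. A Euclidean ball of radius $10$, endowed with $g$, is either flat or isometric to an open subset of some $(T,g_0+h_j)$. It contains all the $g$-geodesics of length at most $2$ which start at its center. Hence $\inj(\R^n,g)\ge1$ by Lemma \ref{radii}(a).

In $(T,g_0+h_j)$ there is a geodesic of length less than $\eta_0/j$ which carries a Jacobi field as in the definition of the focal radius. It has to meet $U$, because the metric is flat elsewhere. So it has a copy in $(\R^n,g)$. Therefore $\foc(\R^n,g)=0$, and Lemma \ref{radii}(b) gives $\conv(\R^n,g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
We carry out the construction of Subsection \ref{subsecnobound} on the round sphere, with $L=\pi-\eta$, $\ell=1$ and $r=\eta/10$. By \eqref{negative}, we can fix $\eps$ so that
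\begin{equation}\label{minus3}
r\,Q^{[-r,0]}_{R+E}(X_r)<-3 .
\end{equation}
The metrics $g_k$ satisfy (i)--(iii) for large $k$. Let $o=\gamma(0)$ and, using the exponential map of $g$, define
$$x_0=\gamma(-r),\qquad x_\pm=\exp_o\Big(\frac r2\,e_0\pm\frac{\sqrt3\,r}2\,e_2\Big).$$
For large $k$ their mutual $g_k$-distances are less than $\eta$. Let $F$ and $F_k$ be one half of the sum of the squared distances to these three points, for $g$ and $g_k$ respectively.

Since $F(o)=3r^2/2$, every minimizer of $F$ lies in the ball $B(o,3r)$. In this convex ball $F$ is strictly convex, because $4r<\pi/2$. Also $\nabla F(o)=0$. Hence $o$ is the only minimizer of $F$.

Suppose that $F_k$ has a unique minimizer $o_k$ for infinitely many $k$. As $F_k\to F$ uniformly, $o_k\to o$. The reflections $y_i\mapsto-y_i$, $1\le i\le N$, extend to isometries of the round sphere. They preserve $g_k$ and the set $\{x_0,x_+,x_-\}$, so they fix $o_k$. Their common fixed points form the great circle $\gamma$. Thus $o_k=\gamma(t_k)$, with $t_k\to0$.

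For large $k$ the function $F_k$ is smooth near $o_k$, since $\inj(S^n,g_k)\ge L$. We estimate its Hessian in the direction $e_1$. Let $x$ be one of the three points, and let $\sigma_k:[0,d_k]\to S^n$ be the unit speed minimizing $g_k$-geodesic from $x$ to $o_k$. Then $d_k\to r$. By the second variation formula,
$$\nabla^2\big(\tfrac12d_{g_k}(\cdot,x)^2\big)(e_1,e_1)\le d_k\int_0^{d_k}\big(|X'|^2-\Rm_{g_k}(X,\sigma_k',X,\sigma_k')\big)\,ds$$
for every field $X$ along $\sigma_k$ with $X(0)=0$ and $X(d_k)=e_1$. We take for $X$ a parallel field multiplied by $s/d_k$.

If $x=x_0$, then $\sigma_k$ is the arc $\gamma|_{[-r,t_k]}$. By Lemma \ref{metrics}(c), the right hand side converges to the quantity in \eqref{minus3}. If $x=x_\pm$, the right hand side is at most $1+d_k\int_0^{d_k}\|R_k\|\,ds$. In this case the geodesics $\sigma_k$, extended to $[0,2r]$, converge to an arc of a great circle that meets $\Sigma$ only at $o$. By Proposition \ref{limit}(a), this bound tends to $1+r^2$. Adding the three terms, we obtain
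$$\limsup_{k\to\infty}\nabla^2F_k(o_k)(e_1,e_1)\le-3+2(1+r^2)<0 .$$
This cannot happen at a minimum. Therefore $F_k$ has at least two minimizers for all large $k$.
\end{proof}

\end{document}
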